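\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{Hyperideal}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}

\title[Rigidity of all convex \textit{c}-polyhedra]{Rigidity of All Convex Circle Polyhedra in the $2$-Sphere and of Generalized Polyhedra in Hyperbolic $3$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex circle polyhedron in $\mathbb{S}^2$ is determined, up to inversive transformations and reversal of all its circles, by its combinatorics and the inversive distances within its faces. Earlier theorems of Bowers--Bowers--Pratt and Bowers--Bowers--Lutz assume properness, ortho-circles for all faces, and either no tangencies or strict convexity with triangular faces. We remove all of these assumptions by proving Cauchy's rigidity theorem for an arbitrary nondegenerate quadratic form on $\R^4$. Global rigidity follows for convex inversive distance circle packings and for convex polyhedra in the projective model of $\mathbb{H}^3$.
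\end{abstract}

\subjclass[2020]{52C26, 52C25}
\keywords{circle packing, inversive distance, Cauchy's arm lemma, de Sitter space, hyperideal polyhedra}
\maketitle

\section*{Introduction}

Assign a real number to each edge of an oriented triangulation of $\mathbb{S}^2$. A \emph{circle realization} of these data is a family of oriented circles, indexed by the vertices, in which the inversive distance of two adjacent circles is the number on their edge. Bowers and Stephenson \cite{BS} asked whether packings with prescribed inversive distances are unique. On Euclidean and hyperbolic surfaces, for non-negative labels, Guo \cite{Guo} proved local and Luo \cite{Luo} global uniqueness. On the sphere uniqueness fails, as Ma and Schlenker \cite{MS} discovered; see also \cite{BB}.

Those counterexamples are not convex. Bowers, Bowers and Pratt \cite{BBP} introduced circle polyhedra, or \textit{c}-polyhedra, and proved that convex ones are determined by their faces under three further hypotheses. Every face must have an ortho-circle, adjacent circles must not be tangent, and the polyhedron must be \emph{proper}, which means that the ortho-circles around each vertex cut out a hyperbolic polygon that truncates to a compact one. Recently Bowers, Bowers and Lutz \cite{BBL} allowed tangencies for strictly convex \textit{c}-polyhedra with triangular faces. They still assume ortho-circles and properness, and they show that properness holds when there are no deep overlaps.

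We show that convexity alone is enough. Here convex means that the circles, viewed as vectors in Minkowski space, are the vertices of a convex polyhedron whose boundary is tiled by the faces. Adjacent faces may be coplanar. The definitions are in Section~\ref{sec:prelim}.

\begin{MainTheorem}
Let $\mathcal C$ and $\mathcal C'$ be convex, consistently oriented circle realizations of the same edge-labeled triangulation of $\mathbb{S}^2$. Then a M\"obius transformation carries each circle of $\mathcal C$ to the corresponding circle of $\mathcal C'$. It matches either all of their orientations or none.
\end{MainTheorem}

The last alternative cannot be avoided, since reversing every circle changes no inversive distance. The faces need not be triangles.

\begin{MainTheorem}[General]
Let $\mathcal C$ and $\mathcal C'$ be convex \textit{c}-polyhedra based on the same abstract spherical polyhedron. Suppose that any two circles on a common face of $\mathcal C$ have the same inversive distance as the corresponding circles of $\mathcal C'$. Then, after possibly reversing all circles of $\mathcal C'$, an inversive transformation carries $\mathcal C$ to $\mathcal C'$. In particular, any two consistently oriented convex \textit{c}-polyhedra with M\"obius-congruent faces are M\"obius-congruent.
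\end{MainTheorem}

The remaining hypotheses are needed. Convexity is needed by \cite{MS}. Inversive distances along edges do not suffice for non-triangular faces, since convex spacelike polyhedra in de Sitter space are not determined by their edge lengths \cite{S00}. Example~\ref{ex:sharp} shows that every circle must be a true vertex.

As in \cite{BBP}, we follow Cauchy \cite{Cauchy} and combine his combinatorial lemma with an arm lemma for the links of vertices. The link of a circle is a convex cone in $\R^{2,1}$. The extra hypotheses of \cite{BBP} serve to turn it into a compact hyperbolic polygon, whose lengths and angles can then be compared. We work with the cone itself and compare inner products. The main work, in Section~\ref{sec:arm}, is an arm lemma for all convex cones and all signatures. It has the following consequence in hyperbolic geometry, proved in Section~\ref{sec:hyper}.

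\begin{Hyperideal}
View $\mathbb{H}^3$ as the unit ball in $\R\mathbb{P}^3$. A convex polyhedron in $\R\mathbb{P}^3$ whose face planes all meet $\mathbb{H}^3$ is determined up to isometry by its combinatorics and the complex angles between faces that share a vertex. A convex polyhedron with no vertex on $\partial\mathbb{H}^3$ is determined up to isometry by its combinatorics and the congruence classes of its faces.
\end{Hyperideal}

There is related work on polyhedra in de Sitter space. Hodgson and Rivin \cite{HR} characterized the duals of compact hyperbolic polyhedra by their induced metrics. Schlenker \cite{S98,S01} proved existence and uniqueness theorems for several wider classes, in terms of the induced metric together with a marking. These theorems do not fix the combinatorics, and on those classes they overlap with ours. Example~\ref{ex:sharp} shows that the metric alone does not determine a general convex polyhedron. Infinitesimal rigidity of convex \textit{c}-polyhedra is treated in \cite{BBP2}. We use none of these results, and we do not address existence.

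\section{Preliminaries}\label{sec:prelim}

\subsection{Circles as vectors}
Give $\R^{3,1}$ the form $\ip xy=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$. An oriented circle whose companion disk has center $p\in\mathbb{S}^2$ and radius $r$ corresponds to the unit spacelike vector $x=(\cos r,p)/\sin r$. The inversive distance of two circles is $-\ip xy$, and reversing a circle replaces $x$ by $-x$. The inversive group acts as the group $\mathrm{O}^+(3,1)$ of isometries preserving the direction of time, and the M\"obius group as its subgroup of determinant one. Every isometry of $\R^{3,1}$ is $\pm T$ with $T\in\mathrm O^+(3,1)$. Circles spanning a hyperplane have an ortho-circle exactly when the normal of that hyperplane is spacelike.

\subsection{Convex circle polyhedra}
Let $P$ be an oriented abstract spherical polyhedron, that is, a decomposition of the $2$-sphere into polygons. Let $V$ be its vertex set, and let $E$ be a real vector space of dimension four. A convex cone is \emph{pointed} if it contains no line.

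\begin{Definition}[Convex \textit{c}-polyhedron]
Vectors $(x_v)_{v\in V}$ in $E$ form a \emph{convex realization} of $P$ if
\begin{enumerate}
\item[(i)] they generate a pointed cone $K$ with nonempty interior, and they span distinct extreme rays of $K$;
\item[(ii)] the cones generated by the faces of $P$ subdivide $\partial K$ in the pattern of $P$.
\end{enumerate}
A \emph{convex \textit{c}-polyhedron} based on $P$ is a family of oriented circles whose vectors form a convex realization of $P$ in $\R^{3,1}$.
\end{Definition}

Thus a cross-section of $K$ is a convex polytope with vertex set $V$, and $P$ arises from its boundary by drawing non-crossing diagonals in some facets. We call these diagonals the \emph{flat edges}. No restriction is placed on the position of $K$ relative to the light cone. For example, every convex polytope in $\mathbb{E}^3$ with vertices outside the closed unit ball defines a convex \textit{c}-polyhedron, made of the horizons seen from its vertices.

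Let $a,b,c$ be consecutive vertices of an oriented face and let $z$ be interior to $K$. The sign of $\det(x_a,x_b,x_c,z)$ does not depend on these choices. Two convex realizations of $P$ are \emph{consistently oriented} if this sign is the same for both.

\begin{Remark}
The \textit{c}-polyhedra in the theorems of \cite{BBP,BBL} are convex in our sense and have no flat edges. In \cite{BBL} convexity is defined by means of $K$. In \cite{BBP}, convexity puts each face in a supporting hyperplane of $K$. Properness at $v$ then makes the hyperplanes around $v$ the successive sides of a pointed cone in $\R^{3,1}/\R x_v$. So each $x_v$ is extreme, and the faces are the facets of $K$.
\end{Remark}

\subsection{The discrepancy}
Let $(x_v)$ and $(x'_v)$ be two families of vectors in a space with a nondegenerate symmetric bilinear form. For a formal combination $\lambda=\sum\lambda_ve_v$ of the indices, put $x(\lambda)=\sum\lambda_vx_v$ and $x'(\lambda)=\sum\lambda_vx'_v$. The \emph{discrepancy} of the two families is the symmetric bilinear form
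\[
\Delta(\lambda,\mu)=\ip{x'(\lambda)}{x'(\mu)}-\ip{x(\lambda)}{x(\mu)} .
\]
We write $\Delta(u,v)$ for $\Delta(e_u,e_v)$. If both families span the space, then $\Delta=0$ exactly when an isometry carries one to the other. Our basic tool is the observation that
\begin{equation}\label{eq:basic}
x(\lambda)=0\quad\Longrightarrow\quad \Delta(\lambda,\mu)=\ip{x'(\lambda)}{x'(\mu)}\ \text{ for all }\mu .
\end{equation}
In particular $\Delta(\lambda,\mu)=0$ if $x(\lambda)=0$ and $x'(\mu)=0$. This identity plays the part that equilibrium stresses play for convex polygons in \cite{Connelly}, but it does not depend on the signature.

\begin{Lemma}\label{lem:refl}
An isometry that fixes a hyperplane pointwise is either the identity or a reflection, which has determinant $-1$ and exchanges the two sides of the hyperplane.
\end{Lemma}
\begin{proof}
If the hyperplane is $\nu^\perp$, the isometry has the form $z\mapsto z+t\ip z\nu\nu$ with $2t+t^2\ip\nu\nu=0$. Either $t=0$, or $\ip\nu\nu\ne0$ and $t=-2/\ip\nu\nu$.
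\end{proof}

\section{Cauchy's Rigidity Theorem}

\subsection{Cauchy's argument recalled}
To compare two convex Euclidean polyhedra with congruent faces, Cauchy marks each edge with the sign of the change in its dihedral angle. His arm lemma implies that around each vertex the signs either all vanish or change at least four times. This is set against the following fact; see \cite{FT} or \cite[Section~2]{BBP}. Sign changes are always counted cyclically, ignoring zeros.

\begin{Lemma}[Cauchy's Combinatorial Lemma]\label{lem:comb}
If each edge of a simplicial triangulation of $\mathbb S^2$ is marked $+$, $-$ or $0$, then there is a vertex around which the marks change sign at most twice.
\end{Lemma}

\subsection{The theorem in any signature}
We shall deduce the Main Theorem from the following statement.

\begin{Theorem}\label{thm:cauchy}
Give $E$ a nondegenerate symmetric bilinear form of any signature. Let $(x_v)$ and $(x_v')$ be convex realizations of $P$ with $\ip{x_v}{x_v}\neq0$ for all $v$. If $\Delta(u,v)=0$ whenever $u$ and $v$ lie on a common face, the case $u=v$ included, then an isometry of $E$ carries $x_v$ to $x_v'$ for all $v$.
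\end{Theorem}

Dihedral angles are not defined at all edges in this setting. We use instead the discrepancy of the two vertices opposite an edge. The usual proof of the arm lemma opens one angle at a time and appeals to the triangle inequality when convexity is about to be lost. An indefinite form has no such inequality. We therefore deform both polygons at once, until all vertices but one are flat in one polygon or the other. The light cone is used only to exclude this final position.

\section{The Indefinite Arm and Four Vertex Lemmas}\label{sec:arm}

In this section $H$ is a $3$-dimensional space with a nondegenerate symmetric bilinear form.

\subsection{Matched polygons}
A \emph{convex polygon} $Y=y_1\dots y_n$ is a sequence of vectors in $H$ that generate a pointed cone $K(Y)$ with nonempty interior, and whose rays are distinct and lie on $\partial K(Y)$ in this cyclic order. We use the language of a planar cross-section, and read indices modulo $n$. The vertex $i$ is \emph{flat} if $y_i=py_{i-1}+qy_{i+1}$ with $p,q>0$. Otherwise it is a \emph{corner}. \emph{Edges} join consecutive vertices and \emph{sides} join consecutive corners.

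An \emph{arm} is a sequence $y_1\dots y_n$ that is either a convex polygon or \emph{straight}, meaning that it consists of distinct points lying in this order on a segment. Its \emph{ends} are $1$ and $n$. The ends of a straight arm are not counted as flat. A run of consecutive vertices of a convex polygon is an arm, and a corner of the polygon is never flat in such an arm.

Two arms $Y,Y'$ with $n$ vertices are \emph{matched} if their discrepancy satisfies $\Delta(i,i)=0$ for all $i$ and $\Delta(i,i+1)=0$ for $i<n$. They are \emph{matched polygons} if both are convex polygons and also $\Delta(n,1)=0$. At every vertex of matched polygons, and at every interior vertex of matched arms, put
\[
d_i=\Delta(i-1,i+1).
\]
A vertex is \emph{doubly flat} if it is flat in both $Y$ and $Y'$. To \emph{replace a vertex by $\mu$} is to use $y(\mu)$ in $Y$ and $y'(\mu)$ in $Y'$.

Exchanging $Y$ with $Y'$ changes the sign of $\Delta$, and so does negating the form. Doing both preserves $\Delta$. We refer to this as \emph{the symmetry}.

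\begin{Lemma}\label{lem:flat}
Suppose that $d_i$ is defined and that $y_i=py_{i-1}+qy_{i+1}$ with $p,q>0$. Put
\[
\lambda^i=pe_{i-1}+qe_{i+1}-e_i,\qquad w_i=y'(\lambda^i),\qquad h_i=\ip{w_i}{\cdot\,}.
\]
Then $h_i(y'(\mu))=\Delta(\lambda^i,\mu)$ for all $\mu$, and $\ip{w_i}{w_i}=2pq\,d_i$. Moreover, $d_i=0$ if and only if $i$ is doubly flat. If $d_i\ne0$, then $h_i$ vanishes at $y_i'$ and has the sign of $d_i$ on $K(Y')$ off the ray of $y_i'$.
\end{Lemma}
\begin{proof}
The first formula is \eqref{eq:basic}. It shows that $h_i$ takes the values $qd_i$, $0$, $pd_i$ at $y'_{i-1}$, $y'_i$, $y'_{i+1}$, which gives the second formula. If $i$ is flat in $Y'$, these values force $d_i=0$. If $i$ is a corner of $Y'$, the three vectors form a basis. Then $w_i\neq0$, so $h_i\ne0$ and $d_i\neq0$. The last assertion holds because $K(Y')\subset\R y_i'+\R_{\ge0}\,y'_{i-1}+\R_{\ge0}\,y'_{i+1}$.
\end{proof}

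\begin{Lemma}\label{lem:zero}
If matched arms have no doubly flat vertex and $d_i=0$ for $1<i<n$, then $\Delta=0$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:flat} and the symmetry, every interior vertex $i$ is a corner of both arms. The linear map $A_i$ taking $y_{i-1},y_i,y_{i+1}$ to $y'_{i-1},y'_i,y'_{i+1}$ is an isometry. By convexity all the $A_i$ have the same determinant. Since $A_i$ and $A_{i+1}$ agree on a plane, they are equal by Lemma~\ref{lem:refl}.
\end{proof}

\subsection{A four vertex lemma}
Give each vertex of two matched polygons a sign $s_i\in\{+,-,0\}$ as follows. If $i$ is a corner of $Y$, then $s_i$ is the sign of $d_i$. If $i$ is flat in $Y$, then $s_i$ is the sign of $h_i$ on the interior of $K(Y')$. By Lemma~\ref{lem:flat} this is again the sign of $d_i$, unless $i$ is doubly flat. In that case $h_i$ vanishes on a side of $Y'$, so $s_i$ is still well defined. (It can then be nonzero only if the plane of that side is degenerate.)

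\begin{Lemma}[Indefinite Four Vertex Lemma]\label{lem:four}
Suppose that the signs of two matched polygons change at most twice. Then every vertex that is not doubly flat is a corner of both polygons, and $\Delta(j,k)=0$ for any two such vertices.
\end{Lemma}
\begin{proof}
Let $i$ be doubly flat, with $y_i=py_{i-1}+qy_{i+1}$. Since $d_i=0$, deleting $i$ leaves matched polygons, and only the signs at $i\pm1$ can change. If $i+1$ is a corner of $Y$, its new sign is that of
\[
p\,\Delta(i-1,i+2)=d_{i+1}+h_i(y'_{i+2}).
\]
If $i+1$ is flat in $Y$, its new relation is a positive combination of $\lambda^i$ and $\lambda^{i+1}$, so its new functional is a positive combination of $h_i$ and $h_{i+1}$. In both cases the new sign at $i+1$ lies in $\{0,s_i,s_{i+1}\}$. Likewise the new sign at $i-1$ lies in $\{0,s_{i-1},s_i\}$. So the number of sign changes does not increase, and we may assume that no vertex is doubly flat. By Lemmas~\ref{lem:flat} and \ref{lem:zero}, it is enough to show that all $d_i$ vanish. We use Lemma~\ref{lem:arm} below.

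Suppose that there is no sign change but some $d_k\neq0$. We may assume that all $d_i\geq0$ and that $1<k<n$. Lemma~\ref{lem:arm} gives $\Delta(1,n)>0$, which is false.

Suppose that there are two sign changes. Choose edges $(i,i+1)$ and $(k,k+1)$ that separate the positive from the negative signs, and put $\xi=e_i+e_{i+1}$ and $\eta=e_k+e_{k+1}$. The sequences $\xi,i+1,\dots,k,\eta$ and $\eta,k+1,\dots,i,\xi$ give two pairs of matched arms, with the original values of $d$ at their interior vertices. If an end of one of these arms is flat, then the complementary arm of the same polygon is straight. This cannot happen in both polygons, since the complementary arm would then contain a doubly flat vertex. So Lemma~\ref{lem:arm} applies to both pairs. It gives both $\Delta(\xi,\eta)>0$ and $\Delta(\xi,\eta)<0$, a contradiction.
\end{proof}

\subsection{The arm lemma}

\begin{Lemma}[Indefinite Arm Lemma]\label{lem:arm}
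Let $Y,Y'$ be matched arms with $n\geq3$ vertices, none of which is doubly flat. If $d_i\ge0$ for $1<i<n$, then $\Delta(1,n)\geq0$, with equality if and only if all these $d_i$ vanish.
\end{Lemma}

The proof occupies the rest of this section. We use induction on $n$, the case $n=3$ being a tautology. Let $n\ge4$ and assume the lemma for arms with fewer vertices. By Lemma~\ref{lem:zero} we may suppose that some $d_k>0$. We assume that $\Delta(1,n)\le0$ and seek a contradiction.

\subsubsection{Closing the arms}
Suppose that $Y$ is straight. Then $d_j>0$ for $1<j<n$, by Lemma~\ref{lem:flat}. Rescale each pair $y_j,y_j'$ by a common positive factor so that the $y_j$ lie on an affine line. The inequalities $\Delta(\lambda^j,e_1)=h_j(y_1')>0$ say that $\Delta(j,1)$ is a strictly convex function of the position of $y_j$. It vanishes for $j=1,2$, so $\Delta(n,1)>0$, contrary to our assumption. By the symmetry, both arms are therefore convex polygons.

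By induction $\Delta(1,n-1)$ and $\Delta(2,n)$ are non-negative, and one of them is positive. After reversing the order if necessary, $\Delta(1,n-1)>0$. Replace the vertex $n$ by $e_n+te_{n-1}$, with $t\geq0$ chosen so that the new $\Delta(1,n)$ is zero. This slides the end along its edge. It changes none of $d_2,\dots,d_{n-1}$ and creates no flat vertex. We now have matched polygons with $d_n=\Delta(n-1,1)>0$, and $d_1=\Delta(n,2)\geq0$ by induction. So all $d_i\ge0$, and not all vanish.

Let $n=4$. There are nonzero relations $y(\lambda)=0$ and $y'(\mu)=0$ whose coefficients have the weak signs $+,-,+,-$. At most one coefficient of each vanishes, and the $j$th does so exactly when the vertex $j+2$ is flat in that polygon. By \eqref{eq:basic},
\[
0=\Delta(\lambda,\mu)=(\lambda_1\mu_3+\lambda_3\mu_1)\,d_2+(\lambda_2\mu_4+\lambda_4\mu_2)\,d_1 .
\]
Both brackets are positive because no vertex is doubly flat. Hence $d_1=d_3$ and $d_2=d_4$ all vanish, a contradiction.

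Let $n\geq5$. If $d_i=0$, then induction applied to the arms $i+1,i+2,\dots,i-1$ gives $d_j=0$ for $j\ne i\pm1$. Repeating this with $i\pm2$ in place of $i$ shows that all $d_j$ vanish. So in fact all $d_i>0$.

Call two matched polygons with $n$ vertices a \emph{positive pair} if all $d_i>0$. A positive pair has no doubly flat vertex. It remains to show that no positive pair exists for our $n\ge5$.

\subsubsection{Rotating an edge}
Fix a positive pair and an index $i$. By induction $L=\Delta(i-1,i+2)$ is positive. Put
\[
c^*=d_{i+1}/L,\qquad \mu_c=e_i-ce_{i-1}\quad(c\geq0).
\]
The point $y(\mu_c)$ prolongs the edge from $y_{i-1}$ to $y_i$. Call $c$ \emph{admissible for $Y$} if replacing $y_i$ by $y(\mu_c)$ leaves a convex polygon, and similarly for $Y'$. We record three facts.

(a) \emph{The value $c^*$ is not admissible for both polygons.} Otherwise $i+2,i+3,\dots,i-1,\mu_{c^*}$ would give matched arms with $n-1$ vertices. Their interior vertices keep their positive values of $d$. Their ends are not doubly flat, because a corner at $i$ or $i+2$ remains a corner after the prolongation. Yet $\Delta(\mu_{c^*},e_{i+2})=d_{i+1}-c^*L=0$, contrary to the induction hypothesis.

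(b) \emph{If $y_i=py_{i-1}+qy_{i+1}$ is flat, then $c^*<p$, and every $c\le c^*$ is admissible for $Y$.} Indeed $pL-d_{i+1}=h_i(y'_{i+2})>0$, and $y(\mu_c)=(p-c)y_{i-1}+qy_{i+1}$.

(c) \emph{Let $\ell$ be a linear functional with $\ell\geq0$ on $K(Y)$ and $\ell(y_{i+1})=0$. If $\ell(y(\mu_c))>0$, then $c$ is admissible for $Y$.} A small perturbation of $\ell$ is positive on all the $y_j$ and on $y(\mu_c)$, so it defines a cross-section containing them. There we are prolonging an edge of a planar convex polygon without reaching a supporting line through the next vertex, and this preserves convexity.

By the symmetry, (b) and (c) hold for $Y'$ as well.

\begin{Lemma}\label{lem:noflats}
In a positive pair, neither polygon has two consecutive flat vertices, and neither is a triangle having a side with no flat vertex.
\end{Lemma}
\begin{proof}
By the symmetry it suffices to treat $Y$. Suppose that $i$ and $i+1$ are flat in $Y$. Then $c^*$ is admissible for $Y$ by (b). Also
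\[
h_{i+1}(y'(\mu_{c^*}))=\Delta(\lambda^{i+1},\mu_{c^*})=c^*d_i>0,
\]
so $c^*$ is admissible for $Y'$ by Lemma~\ref{lem:flat} and (c). This contradicts (a).

It follows that a triangle as in the statement has $n=5$. We may label it so that $y_2=py_1+qy_3$ and $y_5=ry_4+sy_1$. By Lemma~\ref{lem:flat} the four numbers
\[
h_2(y_3')=pd_2,\quad h_2(y_4')=pd_5-d_3,\quad h_5(y_4')=sd_5,\quad h_5(y_3')=sd_2-d_4
\]
are positive. Hence $h_2(y_4')h_5(y_3')<h_2(y_3')h_5(y_4')$. On the other hand, convexity gives a nontrivial relation $\alpha y_2'+\gamma y_4'=\beta y_3'+\delta y_5'$ with non-negative coefficients. Applying $h_2$ and $h_5$ to it shows that $\beta,\gamma>0$ and that
\[
\gamma h_2(y_4')\geq\beta h_2(y_3'),\qquad \beta h_5(y_3')\geq\gamma h_5(y_4').
\]
Multiplying these inequalities gives a contradiction.
\end{proof}

\begin{Lemma}\label{lem:rotate}
Given a positive pair and an index $i$, there is a positive pair in which $i+1$ is flat in one of the polygons, and in which all edges other than $(i,i+1)$ lie on the same lines as before.
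\end{Lemma}
\begin{proof}
Let $\ell$ be the functional that vanishes on $y_{i+1},y_{i+2}$ and is positive inside $K(Y)$. Then $\ell(y_{i-1})>0$, for otherwise $Y$ would have two consecutive flat vertices. Put $c_Y=\ell(y_i)/\ell(y_{i-1})$. Every $c<c_Y$ is admissible for $Y$ by (c). If $i$ is flat in $Y$, then $c_Y=p>c^*$ by (b).

If $i$ is a corner of $Y$, then $c_Y$ itself is admissible, and it makes $i+1$ flat. This is clear if $i+1$ is already flat, since then $c_Y=0$. Otherwise $(i,i+1)$ is a whole side, so $Y$ has at least four sides by Lemma~\ref{lem:noflats}. Dropping the inequality that defines this side then leaves a pointed cone, whose new corner is $y(\mu_{c_Y})$.

Define $c_{Y'}$ in the same way and put $c=\min(c_Y,c_{Y'})$. By (a) we have $c\le c^*$. By what was just shown, $c$ is then admissible for both polygons, so $c<c^*$ by (a) again. Replace the vertices $i$ and $i+1$ by
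\[
\mu_c\qquad\text{and}\qquad \nu=(d_{i+1}-cL)\,e_{i+1}+c\,d_i\,e_{i+2}.
\]
The second replacement slides $i+1$ along its edge, stopping short of $i+2$. So both polygons remain convex, and $i+1$ is flat in a polygon that attains the minimum. They are matched, because
\[
\Delta(\mu_c,\nu)=-(d_{i+1}-cL)\,cd_i+cd_i\,(d_{i+1}-cL)=0 .
\]
The new values of $d$ at $i$, $i+1$, $i+2$ are $d_id_{i+1}$, $d_{i+1}-cL$ and $(d_{i+1}-cL)d_{i+2}$. All are positive, and the other values are unchanged.
\end{proof}

This operation can affect flatness only at $i$ and $i+1$. Apply it for $i=n-2,n-3,\dots,0$ in turn. Then each of $1,\dots,n-1$ is flat in exactly one polygon, and by Lemma~\ref{lem:noflats} the two polygons take turns. We call such a positive pair \emph{alternating}, with \emph{base vertex} $0$. If $n=5$, then $Y$ would be a triangle with only two flat vertices, which Lemma~\ref{lem:noflats} excludes. So $n\ge6$.

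Two edges that meet at a flat vertex span the same plane, and corresponding edges of $Y$ and $Y'$ span isometric planes. Hence \emph{all edges of an alternating pair span isometric planes}.

Without changing this isometry type, \emph{we may assume that whichever polygon we choose has three flat vertices other than the base vertex}. This is automatic for $n\geq7$. For $n=6$, the vertices $1,3,5$ are flat in one polygon and $2,4$ in the other. One more application of Lemma~\ref{lem:rotate}, with $i=5$, makes $0$ flat, and by Lemma~\ref{lem:noflats} it is flat in the second polygon. The result is alternating with base vertex $5$, and the edge $(0,1)$ spans the same plane as before.

\subsubsection{There is no alternating pair}
By the symmetry we may assume that $H$ has signature $(3,0)$ or $(2,1)$. Lemma~\ref{lem:flat} and its symmetric version give the following.
\begin{enumerate}
\item[(F)] If $j$ is flat in $Y$, then $w_j=py'_{j-1}+qy'_{j+1}-y_j'$ has $\ip{w_j}{w_j}>0$. The functional $\ip{w_j}{\cdot\,}$ vanishes at $y'_j$ and is positive on $K(Y')$ off that ray.
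\item[(F$'$)] If $j$ is flat in $Y'$, then the analogous vector $w_j=py_{j-1}+qy_{j+1}-y_j$ has $\ip{w_j}{w_j}<0$. The functional $\ip{w_j}{\cdot\,}$ vanishes at $y_j$ and is negative on $K(Y)$ off that ray.
\end{enumerate}
By (F$'$) the signature is $(2,1)$. Write $z_0$ for the time coordinate of $z$, and call $z\neq0$ \emph{causal} if $\ip zz\le0$. We shall use twice that a linear functional changes sign at most twice around a convex polygon.

\emph{Case 1: the edge planes contain no timelike vector.} Arrange that three vertices are flat in $Y$. The inner normals of the sides of $Y'$ are causal. At each of the three vertices, (F) shows that the spacelike vector $w_j$ is a positive combination of the inner normals of the two sides of $Y'$ that meet there. So these two normals have opposite time directions. The inner normals, in order, are the corners of the dual convex polygon. The time coordinate thus changes sign at least three times around that polygon, which is impossible.

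\emph{Case 2: the edge planes have signature $(1,1)$.} Consider a spacelike vertex $y$ of either polygon. The orthogonal projections $u_-,u_+$ of its two neighbors to $y^\perp$ are timelike. Call the vertex \emph{sharp} if $u_-$ and $u_+$ have the same time direction, and \emph{future sharp} or \emph{past sharp} accordingly. The cone of the polygon lies in $\R y+\R_{\geq0}u_-+\R_{\geq0}u_+$, so at a sharp vertex $\ip{u_+}{\cdot\,}\le0$ on that cone. Consequently:
\begin{equation}\label{eq:sharp}
\text{the cone of a polygon with a future sharp vertex contains no past causal vector,}
\end{equation}
and the same holds with future and past exchanged.

Arrange that three vertices $a,b,c$ are flat in $Y'$. By (F$'$), the vector $y_a$ is orthogonal to the timelike vector $w_a$, so it is spacelike. Also $\ip{w_a}{u_\pm}<0$, so $a$ is sharp in $Y$. The same holds for $b$ and $c$. Scale $y_a,y_b,y_c$ to be unit vectors, and put $\alpha=\ip{y_a}{y_b}$. The vectors $u=y_b-\alpha y_a$ and $u'=y_a-\alpha y_b$ are timelike, with the time directions of the sharp vertices $a$ and $b$ respectively. Since
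\[
\ip uu=1-\alpha^2<0\qquad\text{and}\qquad\ip u{u'}=\alpha(\alpha^2-1),
\]
these directions agree exactly when $\alpha<0$. Two of the three vertices have the same direction, say $a$ and $b$ are future sharp. Then $\alpha<0$, so the future timelike vector $u$ lies in $K(Y)$. By \eqref{eq:sharp}, $c$ is future sharp too. Hence $y_a,y_b,y_c$ have pairwise negative inner products.

Along the boundary arc from $a$ to $b$, the functional $\ip{y_a}{\cdot\,}$ therefore vanishes somewhere, and a nonzero vector of $K(Y)\cap y_a^\perp$ is timelike. The same holds for the other two arcs. Corresponding edges are isometric, so the spacelike points on the boundary of $Y'$ form at least three maximal open arcs. Each of them ends at null vectors.

On such an arc the function $\theta(z)=z_0/\sqrt{\ip zz}$ is strictly monotone along each edge, because the unit vector $z/\sqrt{\ip zz}$ moves with timelike velocity. It keeps its direction of monotonicity at a vertex that is not sharp, and it tends to $\pm\infty$ at the ends. So an arc with no sharp vertex joins a past null vector to a future null vector.

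Only the base vertex of $Y'$ can be sharp. Indeed, a vertex flat in $Y'$ is not sharp, and at a spacelike vertex flat in $Y$ the vector $w_j=pu_-+qu_+$ is spacelike by (F). So some arc has no sharp vertex, and $K(Y')$ contains both past and future null vectors. By \eqref{eq:sharp}, $Y'$ then has no sharp vertex at all. Thus $z_0$ changes sign on each of three disjoint boundary arcs, which is impossible.

This completes the proof of Lemma~\ref{lem:arm}.\qed

\section{The Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
We use induction on $|V|$. Let $K$ and $K'$ be the two cones. After adding the same diagonals to both realizations, we may assume that $P$ is a triangulation.

\emph{Marking the edges.} Let $vw$ be an edge, with adjacent triangles $vwa$ and $vwb$. If it is not flat in $K$, mark it with the sign of $\Delta(a,b)$. If it is flat in $K$, there is a relation $x(\lambda)=0$ with $\lambda=pe_a+qe_b-re_v-te_w$ and $p,q,r,t>0$, unique up to a positive factor. In this case mark the edge with the sign of $\ip{x'(\lambda)}z$, where $z$ is a fixed interior vector of $K'$. Both rules are symmetric in $v$ and $w$.

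Fix $v$, and project the neighbors of $v$ orthogonally to $x_v^\perp$ and to $(x_v')^\perp$. These two spaces are nondegenerate and isometric, so we identify them. Since $x_v$ and $x'_v$ are extreme, the projections form convex polygons $Y$ and $Y'$, the \emph{links} of $v$. A vertex $w$ is flat in a link exactly when the edge $vw$ is flat in that realization. We have
\[
\ip{y_a}{y_b}=\ip{x_a}{x_b}-\frac{\ip{x_a}{x_v}\ip{x_b}{x_v}}{\ip{x_v}{x_v}},
\]
and the last term is the same for both realizations. So the discrepancy of the links is the restriction of $\Delta$, and the links are matched polygons.

The sign $s_w$ in the links is the mark of the edge $vw$. This is immediate if the edge is not flat in $K$. If it is flat, normalize $t=1$. By \eqref{eq:basic}, $\ip{x'(\lambda)}{x'_v}=\Delta(\lambda,e_v)=0$. Hence $x'(\lambda)$ equals its projection $py_a'+qy_b'-y_w'$, which is the vector of Lemma~\ref{lem:flat}. Since $z$ projects to the interior of $K(Y')$, the two signs agree.

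\emph{A congruent vertex.} By Lemma~\ref{lem:comb}, choose $v$ with at most two sign changes. Let $N$ be the set of its neighbors that are not doubly flat in the links. By Lemma~\ref{lem:four}, $N$ is exactly the set of vertices joined to $v$ by a true edge of $K$, the same holds for $K'$, and $\Delta$ vanishes on $N\cup\{v\}$. These vertices span $E$ in both realizations. After applying an isometry we may assume that
\[
x_u'=x_u\qquad\text{for all }u\in N\cup\{v\}.
\]
If $V=N\cup\{v\}$ we are done, and this includes the case $|V|=4$. Otherwise neither polytope is a pyramid with apex $v$. So the cones $K_0$ and $K_0'$ generated by the vertices other than $v$ have nonempty interior.

\emph{Removing the vertex.} Let $u,u^+$ be cyclically consecutive in $N$. In each realization, the triangles at $v$ between $vu$ and $vu^+$ form a convex polygon inside a facet. The discrepancy vanishes on the vertices of this polygon. Indeed, any two of them other than $v$ become adjacent in the links when the doubly flat vertices between them are deleted, and such deletions leave matched polygons. We may therefore retriangulate the polygon, in both realizations, so that $vuu^+$ is a triangle. After doing so for all $u$, the neighbors of $v$ in $P$ are exactly $N$.

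Pass to a cross-section of $K$, and denote its vertices by their names. Each vertex other than $v$ has the form $v+\sum_{u\in N}t_u(u-v)$ with $t_u\ge0$ and $\sum t_u\geq1$, because it is an extreme point. Hence a ray from $v$ enters the cross-section of $K_0$ at the point where it enters the convex hull of $N$. So the facets of $K_0$ visible from $x_v$ are the visible facets of the cone generated by $N$, or that cone itself if it is $3$-dimensional. They form a disk $\Lambda$ bounded by the cycle $N$. The boundary of $K_0$ is obtained from that of $K$ by replacing the triangles at $v$ with $\Lambda$.

The same holds for $K_0'$, with the same $\Lambda$, since $\Lambda$ depends only on the vectors indexed by $N\cup\{v\}$. Thus the vertices other than $v$ give two convex realizations of one abstract polyhedron, and $\Delta$ vanishes on each of its faces. By induction an isometry $B$ carries $x_u$ to $x_u'$ for all $u\ne v$. It fixes pointwise the hyperplane of a facet in $\Lambda$. Both $K_0$ and $K_0'$ lie on the side of this hyperplane opposite to $x_v$, so $B$ is the identity by Lemma~\ref{lem:refl}. Hence $x_u=x_u'$ for all $u\in V$.
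\end{proof}

\begin{proof}[Proof of the Main Theorem]
The vectors of the circles are unit spacelike vectors, and the hypothesis says that $\Delta$ vanishes on each face. For a triangulation this is just the equality of the edge labels. Theorem~\ref{thm:cauchy} gives an isometry $A=\pm T$ with $T\in \mathrm O^+(3,1)$ and $Ax_v=x_v'$ for all $v$. So the inversive transformation $T$ carries $\mathcal C$ to $\mathcal C'$ or to its reversal.

If the orientations are consistent, then $\det T=\det A=1$, and $T$ is a M\"obius transformation. Suppose in addition that a M\"obius transformation $S$ carries one face of $\mathcal C$, with its orientations, to the corresponding face of $\mathcal C'$. Then $S^{-1}A$ has determinant one and fixes a hyperplane pointwise. By Lemma~\ref{lem:refl}, $A=S$, so no reversal occurs.
\end{proof}

Condition (i) in the definition of convexity cannot be weakened to allow circles in the middle of true edges, even if all faces have ortho-circles and no adjacent circles are tangent.

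\begin{Example}\label{ex:sharp}
Consider the matrix
\[
G(\gamma)=\begin{pmatrix}1&0&\gamma&0.9\\0&1&0.9&\gamma\\ \gamma&0.9&1&0\\0.9&\gamma&0&1\end{pmatrix},
\]
whose eigenvalues are $1.9+\gamma$, $1.9-\gamma$, $0.1+\gamma$ and $0.1-\gamma$. Both $G(-0.5)$ and $G(0.62)$ have signature $(3,1)$. They are therefore the Gram matrices of bases $x_1,\dots,x_4$ and $x'_1,\dots,x'_4$ of $\R^{3,1}$. Add the unit vectors
\[
x_5=x_1+x_3,\qquad x_6=x_2+x_4,\qquad x_5'=\frac{x_2'+x_4'}{1.8},\qquad x_6'=\frac{x_1'+x_3'}{1.8}.
\]
In both families, the octahedron with equator $1234$ and poles $5,6$ triangulates the boundary of a convex cone over a tetrahedron. In both, the inner products of vertex $5$ with $1,2,3,4$ are $0.5,\,0.9,\,0.5,\,0.9$, and those of vertex $6$ are $0.9,\,0.5,\,0.9,\,0.5$. So all twelve inversive distances along edges agree. Every face has an ortho-circle, because the principal $3\times3$ minors of $G(\gamma)$ equal $0.19-\gamma^2<0$. But $|\ip{x_1}{x_3}|\ne|\ip{x_1'}{x_3'}|$, so the two families are not congruent, even as unoriented circles. The two tetrahedra in de Sitter space thus have isometric boundaries without being congruent.
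\end{Example}

\section{Hyperideal Polyhedra in $\mathbb{H}^3$}\label{sec:hyper}

Bao and Bonahon \cite{BaoB} proved that a hyperideal polyhedron whose edges all meet $\mathbb{H}^3$ is determined by its combinatorics and dihedral angles, and Rousset \cite{Rousset} gave another proof. The rigidity theorems of \cite{BBP,BBL} allow edges beyond infinity, provided that all vertices are hyperideal, all faces meet $\mathbb{H}^3$, and the polyhedron is proper. Theorem~\ref{thm:cauchy} allows the vertices and edges to lie in much more general position.

Identify $\mathbb{H}^3$ with the set of timelike lines in $\R\mathbb{P}^3=\mathbb{P}(\R^{3,1})$, so that its isometries are the projective maps induced by $\mathrm O(3,1)$. A \emph{convex polyhedron} $Q$ in $\R\mathbb{P}^3$ is the image of a pointed polyhedral cone $K$ with nonempty interior, which is determined up to sign. If the plane of a face $f$ meets $\mathbb{H}^3$, it has a unit spacelike normal $x_f$ with $\ip{x_f}{\cdot\,}\le0$ on $K$. As in \cite{BBP}, the \emph{complex angle} $\theta$ between two such faces is given by $\cos\theta=-\ip{x_f}{x_g}$. It records the dihedral angle if the planes meet in $\mathbb H^3$, and their distance and relative orientation if they do not.

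\begin{Theorem}
Let $Q$ and $Q'$ be combinatorially equivalent convex polyhedra in $\R\mathbb{P}^3$. Suppose that one of the following holds.
\begin{enumerate}
\item[(1)] All face planes of $Q$ and $Q'$ meet $\mathbb{H}^3$, and any two faces of $Q$ that share a vertex make the same complex angle as the corresponding faces of $Q'$.
\item[(2)] No vertex of $Q$ lies on $\partial\mathbb{H}^3$, and each face of $Q$ is carried onto the corresponding face of $Q'$, respecting the vertices, by an isometry of $\mathbb{H}^3$ extended to $\R\mathbb{P}^3$.
\end{enumerate}
Then an isometry of $\mathbb{H}^3$ carries $Q$ to $Q'$.
\end{Theorem}
\begin{proof}
In case (1), the normals $x_f$ generate the polar cone of $K$ and form a convex realization of the dual polyhedron. Two of them lie on a common face exactly when the corresponding faces of $Q$ share a vertex. Theorem~\ref{thm:cauchy} gives an isometry between the two polar cones, and hence between the cones over $Q$ and $Q'$.

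In case (2), represent the vertices by generators of the two cones with $\ip{x_v}{x_v}=\pm1$. An isometry between corresponding faces takes the generators of one to the generators of the other, up to a common sign. So $\Delta$ vanishes on each face, and Theorem~\ref{thm:cauchy} applies again.
\end{proof}

In particular, if all face planes meet $\mathbb{H}^3$ and three faces meet at each vertex, then the polyhedron is determined by its combinatorics and the complex angles along its edges. Its vertices may be finite, ideal or hyperideal, and its edges may cross, touch or miss the sphere at infinity, in any combination.

\end{document}
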